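# A short proof of the approximation theorem for complete minimal surfaces of finite total curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Alarcón–López theorem on approximation by complete minimal surfaces of finite total curvature in $\mathbb R^n$. It covers the full statement, with Mergelyan approximation, prescribed ends, jet interpolation and prescribed flux. The main tool is a nonlinear form of Walsh's lemma: a dense subspace of a complex Banach space is dense in every level set of a holomorphic map to $\mathbb C^N$, singular or not. Applying it to three explicit formulas replaces period dominating sprays, general position arguments and Oka theory.

## 1. Introduction

### The theorem

Let $\Sigma$ be a compact connected Riemann surface, let $E\subset\Sigma$ be finite and nonempty, and put $M=\Sigma\setminus E$. Fix a holomorphic 1-form $\theta$ on $M$ without zeros, and an integer $n\ge3$. Write $a\cdot b=\sum a_jb_j$ and
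$$\mathcal Q=\{z\in\mathbb C^n\setminus\{0\}: z\cdot z=0\}.$$

A compact set $S\subset M$ is *Runge* if every component of $\Sigma\setminus S$ meets $E$. A nonempty compact set $S=K\cup\Gamma$ is *admissible* if $K$ is a finite union of disjoint smoothly bounded compact domains and $\Gamma=\overline{S\setminus K}$ is a finite union of disjoint smooth Jordan arcs and curves, which meet $K$ only at endpoints of the arcs and do so transversely. Either $K$ or $\Gamma$ may be empty.

Let $E_0\subset\mathring S$ be finite. As in [AL, Definition 2.6], a *generalized complete conformal minimal immersion of finite total curvature* on $S\setminus E_0$ is a pair $(X,\phi)$ with the following properties.

- The map $\phi/\theta:S\setminus E_0\to\mathcal Q$ is continuous, is holomorphic on $\mathring S\setminus E_0$, and has a pole at each point of $E_0$.
- The map $X:S\setminus E_0\to\mathbb R^n$ is of class $C^1$, and $dX=\operatorname{Re}\phi$ on $K\setminus E_0$ and along $\Gamma$.

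Its *flux* on a closed curve $\gamma$ is $\operatorname{Im}\int_\gamma\phi$. For an ordinary conformal minimal immersion, $\phi=2\partial X$.

**Theorem** (Alarcón–López [AL, Theorem 6.1]). *Let $S\subset M$ be a Runge admissible set, and let $E_0,\Lambda\subset\mathring S$ be disjoint finite sets. Let $(X,\phi)$ be as above, and let $\mathfrak p:H_1(M\setminus E_0,\mathbb Z)\to\mathbb R^n$ be a homomorphism that agrees with the flux of $(X,\phi)$ on closed curves in $S\setminus E_0$. For every $\epsilon>0$ and every integer $r\ge0$ there is a conformal minimal immersion $Y:M\setminus E_0\to\mathbb R^n$ such that:*

1. *$Y$ is complete and has finite total curvature;*
2. *$Y-X$ extends continuously to $S$, harmonically on $\mathring S$, and $|Y-X|<\epsilon$ on $S$;*
3. *$Y-X$ vanishes at least to order $r$ at every point of $E_0\cup\Lambda$;*
4. *the flux of $Y$ is $\mathfrak p$.*

This is the main result of [AL]. Theorem 1.2 of that paper is its simplified version.

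### Previous proofs

For $n=3$, López [L] treated the case $\Lambda=\varnothing$, and Alarcón, Castro-Infantes and López [ACL] treated the case $E_0=\varnothing$.

The general proof in [AL] first removes flat pieces of $X$. It then proves a local Mergelyan theorem using Oka theory and a period dominating spray, that is, a family of deformations on which the period map is a submersion. Next come a refinement of Royden's theorem, a second spray, and an approximation argument that tracks the divisors of all the data.

The simplest alternative I know is due to Alarcón and Lárusson [ALá], with jet interpolation added by Alarcón, Forstnerič and Lárusson [AFL]. It applies to many cones besides $\mathcal Q$, and gives the Runge case of the theorem with $E_0=\varnothing$. It relies on Forstnerič's algebraic homotopy approximation theorem [F], on the nondegeneracy and spray techniques of [AF, AC], and, for $n=3$, on a separate spinor argument. The recent non-orientable analogue [AL2] again uses the refined Royden theorem and period dominating sprays.

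### What is new

The contribution of this paper is the proof. The proofs above approximate first and repair the periods afterwards, which requires nondegenerate data and a spray. Here Lemma 1 allows each approximation to be made with the periods and jets *exactly unchanged*, under no nondegeneracy hypothesis. Flat data, the poles at $E_0$, and the case $n=3$ are all handled by the same argument.

The only approximation theorem quoted is the classical one for scalar functions. No result from the papers just discussed is used.

Several ideas are borrowed. The coordinates $xy=w\cdot w$ on $\mathcal Q$, and the plan of first making $x$ algebraic with even zeros, come from [AL]. Step 2 below uses the López–Ros deformation [LR], and it forces poles by the maximum principle as in [ALá, Proposition 2.1]. Lemma 3 is a simple case of Gromov's convex integration; compare [AC, Lemma 3.3].

## 2. Classical facts

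We call a function, form or section *rational* if it is meromorphic on $\Sigma$, and *regular* if in addition it has no poles in $M$. Let $\mathcal R$ be the ring of regular functions. For compact $T\subset M$, let $A(T)$ be the Banach algebra of continuous functions on $T$ that are holomorphic on $\mathring T$. A Runge set remains Runge when finitely many points of $M$ are added to it.

**(A) Runge–Mergelyan.** *If $T$ is Runge, then $\mathcal R$ is dense in $A(T)$.*

Bishop's theorem [B] gives approximation by holomorphic functions on $M$. The Behnke–Stein–Royden theorem [Ro, Theorem 10] approximates these by regular functions.

**(B) Riemann–Roch.** *Every holomorphic line bundle on $\Sigma$ has finitely many regular sections with no common zero in $M$. Given principal parts at finitely many points of $M$, there is a rational function with these principal parts and no other poles in $M$.*

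Both statements follow by allowing poles of high order at $E$, since $H^1$ vanishes for line bundles of large degree.

**(C) Bézout identity.** *If $T$ is Runge and $f_1,\dots,f_m\in A(T)$ have no common zero, then $\sum a_jf_j=1$ for some $a_j\in A(T)$.*

Indeed, by the Nullstellensatz on the affine curve $M$, a character of $A(T)$ acts on $\mathcal R$ as evaluation at some $p\in M$. Characters have norm one, so (A) applied to $T\cup\{p\}$ forces $p\in T$. By density, the character is evaluation at $p$ on all of $A(T)$. Hence no maximal ideal contains all the $f_j$.

**(D) Analytic sets** (see [C, Chapter 1]). *A system of $N$ holomorphic equations in more than $N$ variables has no isolated solution. A compact analytic subset of a domain in $\mathbb C^k$ is finite. The image of an analytic set under a proper holomorphic map with finite fibres is analytic.*

## 3. A nonlinear Walsh lemma

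For linear $P$, the following is Walsh's lemma on simultaneous approximation and interpolation, in the abstract form of [D]. The proof is in the spirit of the description of analytic sets in Banach spaces as branched coverings [Ra], but it needs only (D).

**Lemma 1.** *Let $V$ be a complex Banach space and $D\subset V$ a dense complex affine subspace. Let $P$ be a holomorphic map from a neighbourhood of $v_*\in V$ to $\mathbb C^N$. Then there are points $v\in D$ arbitrarily close to $v_*$ with $P(v)=P(v_*)$.*

*Proof.* After translations, $v_*=0$ and $P(0)=0$. Let $O$ be any open neighbourhood of $0$ on which $P$ is defined.

Consider tuples $(v_1,\dots,v_k)$ in $V$ for which $0\in\mathbb C^k$ is an isolated zero of $z\mapsto P(\sum z_jv_j)$. The empty tuple qualifies, and $k\le N$ by (D). Choose such a tuple with $k$ maximal. Fix $\rho>0$ so that $\sum z_jv_j$ lies in $O$ for $|z|\le\rho$ and is not a zero of $P$ for $|z|=\rho$.

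Choose $d_0\in D$ close to $0$. Choose $d_1,\dots,d_k$ close to $v_1,\dots,v_k$ in the dense linear space $D-D$. By compactness, if these choices are close enough, then for $|\lambda|\le2$ the point
$$v(\lambda,z)=\lambda d_0+z_1d_1+\dots+z_kd_k$$
lies in $O$ when $|z|\le\rho$ and is not a zero of $P$ when $|z|=\rho$. Therefore the analytic set
$$Z=\{(\lambda,z):\ |\lambda|<2,\ |z|<\rho,\ P(v(\lambda,z))=0\}$$
projects properly to the disc $\{|\lambda|<2\}$. By (D), the fibres of this projection are finite and its image is an analytic subset of the disc.

The origin belongs to $Z$. It is not isolated in $Z$, since otherwise $(d_0,\dots,d_k)$ would contradict the maximality of $k$. As the fibres are finite, $0$ is not isolated in the image. The image is thus the whole disc. In particular $Z$ contains a point $(1,z)$, and $v(1,z)\in D\cap O$ is a zero of $P$. ∎

Complex scalars are essential. On a real Hilbert space, $P(v)=\|v-v_*\|^2$ with $v_*\notin D$ is a counterexample.

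## 4. Algebraic approximation of null forms

Call a nonempty compact set $S\subset M$ a *core* if every component of $\Sigma\setminus S$ is a topological open disc containing exactly one point of $E$. A core is Runge.

**Proposition 2.** *Let $S$ be a core, and let $\tau$ be a meromorphic 1-form on $M$ with no zeros or poles outside $S$. Let $f\in A(S)^n$ take values in $\mathcal Q$, and let $\ell:A(S)^n\to\mathbb C^N$ be continuous and complex linear. Then $f$ can be approximated uniformly on $S$ by holomorphic maps $\tilde f:M\to\mathcal Q$ such that $\ell(\tilde f)=\ell(f)$ and $\tilde f\tau$ is rational, with a pole at every point of $E$.*

*Proof.* We modify $f$ three times. Each time we specify a Banach space $V$, a dense affine subspace $D$, and a holomorphic map $F$ from a neighbourhood of a point $v_*\in V$ to $A(S)^n$, with $F(v_*)=f$. Lemma 1, applied to $P=\ell\circ F$, gives $v\in D$ as close to $v_*$ as we wish with $\ell(F(v))=\ell(f)$. We then replace $f$ by $F(v)$. This changes $f$ arbitrarily little on $S$ and does not change $\ell(f)$.

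**Step 1: making $f$ holomorphic near $S$.** By (C) and (A), there is $h\in\mathcal R^n$ such that $f\cdot h$ has no zeros on $S$. Take $V=A(S)^n$, $D=\mathcal R^n$ and $v_*=f$. For $g$ near $f$, put
$$\kappa=\frac{(g\cdot g)(h\cdot h)}{(g\cdot h)^2},\qquad s=\sqrt{1-\kappa},\qquad F(g)=g-\frac{g\cdot g}{(1+s)\,(g\cdot h)}\,h. \tag{1}$$
Since $f\cdot f=0$, the function $\kappa$ is small, and we define $s$ by the binomial series. The map $F$ is holomorphic, $F(f)=f$, and
$$F(g)\cdot F(g)=(g\cdot g)\left(1-\frac2{1+s}+\frac{1-s^2}{(1+s)^2}\right)=0.$$
If $g\in\mathcal R^n$ is close to $f$, then (1) defines a holomorphic map from a neighbourhood of $S$ to $\mathcal Q$. So after the first replacement, $f:U\to\mathcal Q$ is holomorphic on an open set $U$ with $S\subset U\subset M$.

**Coordinates for Steps 2 and 3.** Permuting the coordinates and changing a sign if necessary, we may assume that $f_1-if_2$ is nonzero at some point of $S$. We now write $f=(x,y,w)$ in the linear coordinates
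$$x=f_1-if_2,\qquad y=-f_1-if_2,\qquad w=(f_3,\dots,f_n).$$
In these coordinates the equation of $\mathcal Q$ is $xy=w\cdot w$.

For $e\in E$, let $z_e$ map the component of $\Sigma\setminus S$ containing $e$ biholomorphically onto the unit disc or $\mathbb C$, with $z_e(e)=0$. The compact set $\Sigma\setminus U$ is covered by discs $\Delta_e=\{|z_e|<c_e\}$ that are relatively compact in these components. Then
$$T=\Sigma\setminus\bigcup_{e\in E}\Delta_e$$
is a connected Runge compact set with $S\subset T\subset U$. By the identity theorem, $x$ has isolated zeros near $T$. After increasing each $c_e$ slightly, $x\tau$ has no zeros or poles on the circles $\partial\Delta_e$. Rescale $z_e$ so that $c_e=1$.

**Step 2: making $x\tau$ rational.** Let $k_e\in\mathbb Z$ be the winding number of $x\tau/dz_e$ along $\partial\Delta_e$. On a thin annulus around this circle we can write
$$x\tau=z_e^{k_e}\sigma_e^2\,dz_e,$$
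with $\sigma_e$ holomorphic and zero-free.

Let $L$ be the line bundle on $\Sigma$ with transition functions $\sigma_e$. A section of $L$ consists of a function $u$ near $T$ and functions $u_e$ near $\overline{\Delta}_e$, with $u_e=\sigma_eu$ on the annuli. For every regular section, the formulas
$$\eta=u^2x\tau\ \text{ near }T,\qquad \eta=z_e^{k_e}u_e^2\,dz_e\ \text{ near }\overline\Delta_e$$
agree on the annuli and define a rational 1-form $\eta$. If the section is nonzero, then on $M\setminus T$ this form has no poles and all its zeros have even order.

Let $q_e$ be the point where $z_e=1/2$, and take
$$V=A(T\cup\{q_e:e\in E\})=A(T)\times\mathbb C^E.$$
Let $D$ consist of the elements $(u|_T,(u_e(q_e))_e)$ coming from regular sections of $L$. This is an $\mathcal R$-submodule of $V$, so by (A) its closure is an ideal. By (B) and (C), that ideal contains $1$. Hence $D$ is dense.

For $(u,t)\in A(T)\times\mathbb C^E$ with $u$ near $1$, put
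$$F(u,t)=(u^2x,\ u^{-2}y,\ w). \tag{2}$$
This has values in $\mathcal Q$. Take $v_*=(1,(t_e)_e)$, where the numbers $t_e$ are so large that
$$2^{-k_e}|t_e|^2>4\max_{\partial\Delta_e}|\sigma_e|^2.$$
For an element of $D$ close to $v_*$, we have $0<|u|<2$ on $T$, and $|z_e^{k_e}u_e^2|$ is larger at $q_e$ than anywhere on $\partial\Delta_e$. By the maximum principle, $\eta$ has a pole at $e$.

So after the second replacement, $f=(x,y,w)$ is still a holomorphic map from a neighbourhood of $T$ to $\mathcal Q$. Moreover, $x\tau$ now extends to a rational form $\eta$ that has a pole at every point of $E$, and has no poles and only zeros of even order on $M\setminus T$.

**Step 3: making the other components rational.** The map $g=w/x$ is meromorphic near $T$. By (B), there is a $\mathbb C^{n-2}$-valued rational function $G_0$ with these properties:

- $G_0-g$ is holomorphic near $T$.
- At each zero of $\eta$ in $M\setminus T$, of order $2m$ say, the principal part of $G_0$ in a centred local coordinate $\zeta$ is $(\zeta^{-m},0,\dots,0)$.
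- $G_0$ has no other poles in $M\setminus T$.

Take $V=A(T)^{n-2}$, $v_*=0$ and $D=(G_0-g)+\mathcal R^{n-2}$, which is dense by (A). Put
$$F(a)=\big(x,\ \ y+2a\cdot w+(a\cdot a)x,\ \ w+xa\big). \tag{3}$$
At each point this is an invertible linear transformation of $(x,y,w)$ that preserves $xy-w\cdot w$. Hence $F(a)$ has values in $\mathcal Q$.

For $a\in D$, the function $G=g+a$ lies in $G_0+\mathcal R^{n-2}$. Since $w=gx$ and $y=(g\cdot g)x$, the form $F(a)\tau$ extends to the rational form
$$\Phi=\big(\eta,\ (G\cdot G)\eta,\ G\eta\big).$$
At a point of $M\setminus T$ where $\eta\ne0$, the form $\Phi$ is holomorphic and nonzero. At a zero of $\eta$ of order $2m$ in $M\setminus T$, the functions $G$ and $G\cdot G$ have poles of order exactly $m$ and $2m$. So $\Phi$ is holomorphic there too, and its second component is nonzero.

Thus $\tilde f=\Phi/\tau$ is a holomorphic map $M\to\mathcal Q$ extending $F(a)$. The form $\Phi$ has a pole at each point of $E$ because $\eta$ does. The third replacement therefore gives the required map. ∎

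## 5. Proof of the theorem

We first enlarge $S$ to a core by adding arcs. The following lemma supplies the data on them.

**Lemma 3.** *Given $a,b\in\mathcal Q$ and $v\in\mathbb C^n$, there is a continuous path $c:[0,1]\to\mathcal Q$ from $a$ to $b$ with $\int_0^1c\,dt=v$.*

*Proof.* Since $n\ge3$, the cone $\mathcal Q$ is a single orbit of $\mathbb R_{>0}\times SO(n)$, so it is path connected. Choose a path $c_0$ in $\mathcal Q$ from $a$ to $b$ through all the vectors $\pm\mathbf e_j\pm i\mathbf e_k$ with $j\ne k$, where $\mathbf e_1,\dots,\mathbf e_n$ is the standard basis. The nonnegative combinations of these vectors fill $\mathbb C^n$. The set
$$\Big\{\int_0^1\mu c_0\,dt:\ \mu:[0,1]\to(0,\infty)\text{ continuous},\ \mu(0)=\mu(1)=1\Big\}$$
is convex. It is dense in $\mathbb C^n$, because $\mu\,dt$ can weakly approximate any nonnegative combination of point masses. A dense convex subset of $\mathbb C^n$ is all of $\mathbb C^n$, so $c=\mu c_0$ works for some $\mu$. ∎

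### Reduction to a core

Cut $\Sigma\setminus\mathring K$ open along $\Gamma$. This gives finitely many compact bordered surfaces whose interiors are the components of $\Sigma\setminus S$. Each contains a point of $E$, since $S$ is Runge.

Cut each of these surfaces into a disc along disjoint smooth arcs that avoid $E$ and end on the boundary. Then subdivide by further such arcs until every disc contains exactly one point of $E$. We take all the endpoints to be distinct in $\Sigma$.

The union $S'$ of $S$ and these arcs is a core. Retracting each punctured disc onto its boundary shows that
$$S'\setminus E_0\ \text{ is a deformation retract of }\ M\setminus E_0. \tag{4}$$

For piecewise smooth paths $\gamma$ in $S\setminus E_0$, the hypotheses give
$$\operatorname{Re}\int_\gamma\phi=X(\gamma(1))-X(\gamma(0)),\qquad \operatorname{Im}\int_\gamma\phi=\mathfrak p(\gamma)\ \text{ if $\gamma$ is closed}. \tag{5}$$
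We extend $(X,\phi)$ over the new arcs one at a time, preserving (5).

Let $\alpha$ be the next arc, running from $p$ to $q$. Choose $v\in\mathbb C^n$ with $\operatorname{Re}v=X(q)-X(p)$. If the set built so far contains a path from $q$ to $p$, choose such a path $\beta$ avoiding $E_0$ and require also that
$$\operatorname{Im}v=\mathfrak p(\alpha+\beta)-\operatorname{Im}\int_\beta\phi.$$
Apply Lemma 3 to the coefficient $c$ in $\alpha^*\phi=c\,dt$, whose endpoint values are already given. This extends $\phi/\theta$ continuously over $\alpha$, with values in $\mathcal Q$ and with $\int_\alpha\phi=v$. Extend $X$ by integrating $\operatorname{Re}\phi$ along $\alpha$. Attaching $\alpha$ either joins two components or adds the single homology generator $\alpha+\beta$, so (5) persists.

We now rename $S'$ as $S$. Its interior has not changed.

### The linear conditions

By the Weierstrass theorem on $M$, there is a holomorphic function $\chi$ that vanishes only on $E_0$, and there exactly to the pole orders of $\phi$. Put $\tau=\theta/\chi$ and $f=\phi/\tau$. Then $f\in A(S)^n$ takes values in $\mathcal Q$, also at the points of $E_0$.

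Fix $p_0\in S\setminus E_0$. Let $\mathcal N$ be the space of all $b\in A(S)^n$ such that:

- **(a)** $b\tau$ is holomorphic and vanishes to order at least $r$ at every point of $E_0\cup\Lambda$;
- **(b)** $\int_\gamma b\tau=0$ for every closed curve $\gamma$ in $S$;
- **(c)** $\int_{p_0}^p b\tau=0$ for every $p\in E_0\cup\Lambda$.

Condition (a) says that finitely many Taylor coefficients of $b$ at interior points vanish. When it holds, the maximum principle on small discs around $E_0$ gives
$$\|b\tau/\theta\|_S=\|b/\chi\|_S\le C\|b\|_S, \tag{6}$$
with $C$ independent of $b$. Since $H_1(S,\mathbb Z)$ is finitely generated, (b) and (c) are then finitely many continuous linear conditions. Hence $\mathcal N$ is a closed subspace of finite codimension.

Apply Proposition 2 with $\ell$ the quotient map $A(S)^n\to A(S)^n/\mathcal N$. We obtain a rational form $\Phi=\tilde f\tau$ with $\Phi\cdot\Phi=0$. It has no zeros or poles on $M\setminus E_0$, and it has a pole at every point of $E\cup E_0$. On $S$ it satisfies
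$$\Phi-\phi=b\tau,\qquad b\in\mathcal N,$$
with $\|b\|_S$ as small as we wish.

### Integration

By (4), (5) and (b), we have $\int_\gamma\Phi=i\,\mathfrak p(\gamma)$ for every closed curve $\gamma$ in $M\setminus E_0$. The Weierstrass formula
$$Y(p)=X(p_0)+\operatorname{Re}\int_{p_0}^p\Phi$$
therefore defines a conformal minimal immersion $M\setminus E_0\to\mathbb R^n$ with flux $\mathfrak p$. This proves assertion 4.

On $S\setminus E_0$ we have
$$Y(p)-X(p)=\operatorname{Re}\int_{p_0}^p b\tau.$$
The right side is continuous on $S$ and harmonic on $\mathring S$. The points of $S$ can be joined to $p_0$ by paths in $S$ of uniformly bounded length. So (6) gives assertion 2 once $\|b\|_S$ is small enough. Conditions (a) and (c) give assertion 3.

Finally, let $\zeta$ be a local coordinate centred at a point of $E\cup E_0$. Then $\Phi=\zeta^{-m}\psi(\zeta)\,d\zeta$, where $m\ge1$, $\psi$ is holomorphic and $\psi(0)\neq0$. The metric induced by $Y$ is
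$$\tfrac12|\zeta|^{-2m}|\psi|^2\,|d\zeta|^2.$$
Every path tending to $\zeta=0$ has infinite length in this metric. The curvature form has density $-\Delta\log|\psi|$ with respect to Euclidean area in $\zeta$, and this is bounded near $0$. Since $\Sigma$ is compact, $Y$ is complete and has finite total curvature. This proves assertion 1 and the theorem. ∎
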